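# A one-gluing proof of the Marcus–Pavlov pressure formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcus and Pavlov proved two theorems expressing the pressure of a nearest-neighbour interaction as $\int (I_\mu+A_\Phi)\,d\nu$. Here $I_\mu$ is the information function of a Gibbs measure $\mu$, and $\nu$ is another invariant measure. We derive both theorems from a single inequality, obtained by gluing one configuration into another. The proof estimates no partition function and uses no geometric decomposition. It gives the second theorem in every dimension, as Marcus and Pavlov expected; their proof was for $d=2$.

## 1. The theorem

The setting is that of [MP]. Let $\Sigma$ be a finite alphabet and $d\ge1$. Let $\Phi$ be a shift-invariant function from patterns on the edges of $\mathbb Z^d$ to $\mathbb R\cup\{\infty\}$, and let $X\subseteq\Sigma^{\mathbb Z^d}$ consist of the configurations for which $\Phi$ is finite on every edge. With $(\sigma_vx)_u=x_{u+v}$, define on $X$
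$$A(x)=-\sum_{i=1}^d\Phi(x_{\{0,e_i\}}),\qquad A_W(x)=\sum_{v\in W}A(\sigma_vx).$$

The letters $\Lambda,M,S,T,V,W$ denote finite subsets of $\mathbb Z^d$, and $\overline M$ is $M$ together with its nearest neighbours. All measures are shift-invariant probability measures on $X$. We write $\rho(x_V)$ for the measure of the cylinder given by $x_V$.

**Gibbs measures.** A measure $\mu$ is Gibbs if, for $V\supseteq\overline M$, the conditional probability of $x_M$ given a positive-measure pattern $x_{V\setminus M}$ is proportional to $\exp(-\sum_e\Phi(x_e))$. The sum is over the edges meeting $M$. So if $y,z\in X$ agree outside $M$ and $\overline M\subseteq W$, then for every $T$,
$$\mu(z_{W\cup T})=\mu(y_{W\cup T})\,e^{A_W(z)-A_W(y)}.\tag{1}$$
If the common pattern outside $M$ has measure zero, both sides vanish.

**Entropy and pressure.** A sequence $(V_n)$ is *Følner* if $|V_n\triangle(V_n+u)|/|V_n|\to0$ for each $u$. By a union bound, for each fixed $S$ we then have $v+S\subseteq V_n$ for all but $o(|V_n|)$ sites $v\in V_n$.

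Put $H_\rho(V)=\int-\log\rho(x_V)\,d\rho$. The entropy is $h(\rho)=\lim H_\rho(V_n)/|V_n|$ along any Følner sequence, and the pressure is
$$P(\Phi)=\sup_\rho\Big(h(\rho)+\int A\,d\rho\Big).$$
This is one of the two definitions of pressure in [MP], which agree by the classical variational principle. The proof also works from the other one (Section 4.1).

**Gluing.** Write $\Lambda\prec M$ if $\Lambda\subseteq M$ and, for all $x,y\in X$, some $z\in X$ equals $x$ on $\Lambda$ and $y$ outside $M$.

- The *D-condition* asks for $\Lambda_n\prec M_n$ with $(\Lambda_n)$ Følner and $|M_n|/|\Lambda_n|\to1$.
- The stronger *block D-condition* asks for integers $0\le R_n=o(n)$ such that $\prod_i[-a_i,a_i]\prec\prod_i[-a_i-R_{a_i},a_i+R_{a_i}]$ for all $a_1,\dots,a_d\ge1$.

The formulations in [MP] imply these, the first by compactness and the second because the constraints are nearest-neighbour.

**Information.** Let $\mathcal P$ be the lexicographic past, the set of nonzero vectors whose last nonzero coordinate is negative. Put
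$$B_k=[-k,k]^d,\qquad \mathcal P_k=\mathcal P\cap B_k,\qquad p_S(x)=\mu(x_0\mid x_S).$$
As in [MP], set $p=\lim_k p_{\mathcal P_k}$ wherever this limit exists, and $I_\mu=-\log p$.

**Theorem.** *Let $\mu$ be a Gibbs measure for $\Phi$, and let $\nu$ be an invariant measure with support $Y\subseteq X$. Assume either*

- **(A1)** *the D-condition;*
- **(A2)** *for each $\varepsilon>0$ there is $k$ such that $|p_S-p|<\varepsilon$ on $Y$ whenever $\mathcal P_k\subseteq S\subseteq\mathcal P$;*
- **(A3)** $\inf\{p_S(x):x\in Y,\ S\subseteq\mathcal P\}>0$;

*or*

- **(C1)** *the block D-condition;*
- **(C2)** *for each $\varepsilon>0$ there is $k$ such that $|p_S-p|<\varepsilon$ on $Y$ whenever $S\cap B_k=\mathcal P_k$;*
- **(C3)** $p>0$ *on $Y$.*

*Then*
$$P(\Phi)=\int(I_\mu+A)\,d\nu .$$

Case (A) is [MP, Theorem 3.1]. Case (C) with $d=2$ is [MP, Theorem 3.6].

## 2. Earlier proofs, and what is new

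Gamarnik and Katz [GK] obtained the formula for the point mass at a constant safe-symbol configuration, assuming strong spatial mixing.

Marcus and Pavlov first prove that $\mu$ has full support. They then establish the uniform two-sided estimate
$$\mu(x_{\Lambda_n})=\frac{e^{-U(x_{\Lambda_n})}}{Z(\Lambda_n)}\,e^{o(|\Lambda_n|)},\tag{$*$}$$
where $U$ is the energy and $Z$ the partition function. For this they bound the sums over all fillings of the collar $M_n\setminus\Lambda_n$ from above and below, and average over boundary conditions. Case (A) follows by the chain rule.

Their case (C) needs a second partition-function lemma and a decomposition of a square into a frame, a leftover strip, and many trapezoids and parallelograms. Five kinds of piece are estimated separately. They restrict to $d=2$ because of this geometry.

Briceño [B2] extended the approach of case (A) to virtually orderable amenable groups. His proof takes $(*)$ from work of Gurevich and Tempelman and also uses the ergodic theorem. Variants under other hypotheses appear in [B1, ABMP, B3]. I know of no other proof of case (C).

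The proof below is simpler for two reasons.

1. **The estimate $(*)$ is not needed.** We compare $x$ on the small set with $y$ on the large set. This takes just one filling of the collar, so there is no sum over fillings or boundary conditions. The resulting inequality gives full support and both halves of the formula.
2. **The decomposition is not needed.** The inequality allows conditioning on any finite outside set at no cost. In case (C), a suitable outside set gives every site a complete local past, so there are no boundary pieces to estimate.

Case (C) for $d\ge3$ appears to be new. So does the supplement in Section 4.2, which weakens (C1) to (A1).

Several ingredients are borrowed. The lexicographic chain rule is used as in [GK, MP]. Gluing, combined with an entropy inequality, is the classical way to show that Gibbs measures are equilibrium states; see [R, Chapter 4] and [BGMT]. The slanted box in Section 3.4 was suggested by the parallelograms of [MP].

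## 3. The proof

### 3.1. The gluing inequality

Take $\Lambda_n\prec M_n$ as in the D-condition, and any $W_n\supseteq\overline{M_n}$ with $|W_n|/|\Lambda_n|\to1$. Then $(W_n)$ is also Følner. The choice $W_n=\overline{M_n}$ is allowed, since
$$|\overline{M_n}|\le|\overline{\Lambda_n}|+(2d+1)|M_n\setminus\Lambda_n|.$$
Let $T_n$ be any finite set disjoint from $W_n$. From now on we drop the index $n$.

**Lemma.** *The measure $\mu$ has support $X$, and uniformly in $x,y\in X$,*
$$-\log\mu(x_\Lambda\mid y_T)+A_W(x)\ \le\ -\log\mu(y_W\mid y_T)+A_W(y)+o(|W|).\tag{2}$$

*Proof.* Let $z\in X$ equal $x$ on $\Lambda$ and $y$ outside $M$. We have $A(\sigma_vz)=A(\sigma_vx)$ whenever $v+B_1\subseteq\Lambda$, which holds for all but $o(|W|)$ sites $v\in W$. Since $A$ is bounded, $A_W(z)=A_W(x)+o(|W|)$. By (1),
$$\mu(x_\Lambda\cap y_T)\ \ge\ \mu(z_{W\cup T})\ =\ \mu(y_{W\cup T})\,e^{A_W(x)-A_W(y)+o(|W|)}.$$
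Taking $y\in\operatorname{supp}\mu$ shows that $\mu(x_\Lambda)>0$ for all $x\in X$. Every finite set has a translate inside some $\Lambda_n$, so $\operatorname{supp}\mu=X$. Now divide by $\mu(y_T)$ and take logarithms. ∎

### 3.2. The chain rule

Put
$$f(S)=\int-\log p_S\,d\nu\ \ge0,\qquad J=\int I_\mu\,d\nu.$$
In both cases $p$ is positive on the compact set $Y$, and it is continuous there as a uniform limit of continuous functions. So it is bounded away from zero. Hence (A2), respectively (C2), also holds with the conclusion $|f(S)-J|<\varepsilon$. Note that (C2) implies (A2).

For disjoint $V$ and $T$, reveal the sites of $V$ in lexicographic order. The invariance of $\mu$ and $\nu$ gives
$$\int-\log\mu(y_V\mid y_T)\,d\nu=\sum_{v\in V}f(S_v),\qquad S_v=\big(T\cup\{w\in V:w-v\in\mathcal P\}\big)-v.\tag{3}$$

Let $T=\varnothing$ and let $V$ run through a Følner sequence. For each $k$, we have $\mathcal P_k\subseteq S_v\subseteq\mathcal P$ for all but $o(|V|)$ sites $v$. The exceptional terms are nonnegative, and under (A3) they are uniformly bounded. Therefore
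$$\liminf\frac1{|V|}\int-\log\mu(y_V)\,d\nu\ \ge\ J,\quad\text{and in case (A) the limit is } J.\tag{4}$$

### 3.3. Two uses of the lemma, and case (A)

*Glue $\nu$ into $\mu$.* Take $T=\varnothing$, integrate (2) against $d\nu(x)\,d\mu(y)$, and divide by $|W|$. By (4), in both cases,
$$J+\int A\,d\nu\ \le\ h(\mu)+\int A\,d\mu\ \le\ P(\Phi).\tag{5}$$

*Glue an arbitrary $\rho$ into $\nu$.* For fixed $y$, $\mu(\cdot\mid y_T)$ is a probability distribution on patterns on $\Lambda$. So Jensen's inequality gives
$$\int-\log\mu(x_\Lambda\mid y_T)\,d\rho(x)\ \ge\ H_\rho(\Lambda).$$
Integrate (2) against $d\rho(x)\,d\nu(y)$, divide by $|W|$, let $n\to\infty$, and take the supremum over $\rho$:
$$P(\Phi)\ \le\ \liminf\frac1{|W|}\int-\log\mu(y_W\mid y_T)\,d\nu+\int A\,d\nu.\tag{6}$$

In case (A), take $T=\varnothing$. By (4), the liminf in (6) is $J$. Together with (5), this proves case (A). ∎

### 3.4. Case (C)

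We only have to choose $W$ and $T$ differently in (6). Given $\varepsilon>0$, fix $k\ge1$ such that $f(S)\le J+\varepsilon$ whenever $S\cap B_k=\mathcal P_k$. Inequalities between vectors are coordinatewise below. Define a shear $L$ by
$$(Lv)_i=\sum_{j\ge i}(k+1)^{j-i}v_j .$$
Its matrix is unitriangular with nonnegative integer entries. So $L$ is a bijection of $\mathbb Z^d$, and $v\le w$ implies $Lv\le Lw$.

Moreover, $Lu\le0$ for every $u\in\mathcal P_k$. To see this, let $u_j\le-1$ be the last nonzero coordinate of $u$. Then $(Lu)_i=0$ for $i>j$, while for $i\le j$,
$$(Lu)_i\le k\sum_{0\le l<j-i}(k+1)^l-(k+1)^{j-i}=-1.$$

Put $a_i=n^{d+1-i}$ and $b_i=a_i+R_{a_i}+1$. Let $\Lambda\prec M$ be the boxes of (C1) for $a$, and set
$$W=\{v:-Lb\le Lv\le Lb\},\qquad T=(W+\mathcal P_k)\setminus W.$$
Then $\overline M\subseteq\{v:-b\le v\le b\}\subseteq W$. Also $(Lb)_i/a_i\to1$, so
$$\frac{|W|}{|\Lambda|}=\prod_i\frac{2(Lb)_i+1}{2a_i+1}\longrightarrow1 .$$
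Thus (6) applies to these sets.

Take $V=W$ in (3). We claim that $S_v\cap B_k=\mathcal P_k$ for *every* $v\in W$.

- If $u\in\mathcal P_k$, then $v+u$ is an earlier site of $W$ or lies in $T$. So $u\in S_v$.
- If $u\in B_k\setminus\mathcal P_k$, then $u=0$ or $-u\in\mathcal P_k$, so $Lu\ge0$. The site $v+u$ is not earlier than $v$, so $u\in S_v$ would require $v+u\in T$. Every $t\in T$ satisfies $Lt\le Lb$. We would get $-Lb\le Lv\le L(v+u)\le Lb$, that is, $v+u\in W$, a contradiction.

So every term in (3) is at most $J+\varepsilon$, and (6) gives $P(\Phi)\le J+\varepsilon+\int A\,d\nu$. Since $\varepsilon$ is arbitrary, this and (5) prove case (C). ∎

## 4. Two supplements

Neither is needed for the proof above.

### 4.1. The partition-function definition of pressure

No work is hidden in the variational principle. Let $U(x_V)$ be the sum of $\Phi$ over the edges inside $V$, and let $Z(V)$ be the sum of $e^{-U}$ over the patterns on $V$ that occur in $X$. One may start instead, as in the proof in [MP], from the fact that $\log Z(V_n)/|V_n|\to P(\Phi)$ along Følner sequences [R, Theorem 3.4 and Corollary 3.13].

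Up to $o(|W|)$ we have $A_W(x)=-U(x_\Lambda)$ and $A_W(y)=-U(y_W)$. So (2) reads
$$\mu(x_\Lambda\mid y_T)\,e^{-U(y_W)}\ \ge\ \mu(y_W\mid y_T)\,e^{-U(x_\Lambda)-o(|W|)}.$$
Sum this over $y_W$ with $T=\varnothing$, take logarithms and integrate against $\nu$. By (4), this gives $J+\int A\,d\nu\le P(\Phi)$. Summing over $x_\Lambda$ instead, with any $T$, gives (6).

### 4.2. The D-condition suffices in case (C)

**Proposition.** *Suppose $X$ satisfies the D-condition, and let $(W_n)$ be any Følner sequence. Then there are $\Lambda_n\prec M_n$ with $\overline{M_n}\subseteq W_n$ and $|\Lambda_n|/|W_n|\to1$.*

*Proof.* We use the greedy covering argument of Ornstein and Weiss [OW]. Fix $0<\delta<1$. Fix nonempty sets $\Lambda\prec M$ such that $V=\overline M$ satisfies $|V\setminus\Lambda|\le\delta^2|V|$.

Inside $W=W_n$, choose translates $V+t_1,\dots,V+t_r$, each covering at least $\delta|V|$ new sites, for as long as possible. Then $r\le|W|/(\delta|V|)$. Let $E$ be the uncovered part of $W$.

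Every translate of $V$ inside $W$ contains fewer than $\delta|V|$ sites of $E$. There are at most $|W|$ such translates, and all but $o(|W|)$ sites of $W$ lie in $|V|$ of them. Double counting gives $|E|\le\delta|W|+o(|W|)$.

Given $x,y\in X$, start from $y$ and glue in $x$ on $\Lambda+t_1,\dots,\Lambda+t_r$ in turn. The result equals $y$ outside $M'=\bigcup_j(M+t_j)$. It equals $x$ on
$$\Lambda'=(W\setminus E)\setminus\bigcup_j\big((V\setminus\Lambda)+t_j\big),$$
because each site of $\Lambda'$ is set to its value in $x$ at some step, and no later step changes it. Hence $\Lambda'\prec M'$, $\overline{M'}\subseteq W$, and $|\Lambda'|\ge(1-2\delta-o(1))|W|$. Let $\delta\to0$ slowly with $n$. ∎

**Corollary.** *In every dimension, (A1), (C2) and (C3) imply $P(\Phi)=\int(I_\mu+A)\,d\nu$.*

*Proof.* Sections 3.1–3.3 use only the D-condition, not its block form. In Section 3.4, take $b=L^{-1}(n,\dots,n)$, so that $W=L^{-1}B_n$. These sets form a Følner sequence because $L$ is an automorphism of $\mathbb Z^d$. The Proposition supplies $\Lambda$ and $M$, so (6) applies. The rest is unchanged. ∎
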